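\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\O}{\mathcal O}
\newcommand{\TF}{\mathfrak{TF}}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathfrak c}
\newcommand{\MgA}{\mathfrak M_{g,A}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
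\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Virtual polarisations]{Virtual polarisations and the classification of all compactified Jacobians of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any family of connected reduced curves, we classify the open substacks of the stack of rank-1 torsion-free sheaves that admit a proper good moduli space. Nothing is assumed on the singularities or on the characteristic, and neither the curves nor the compactified Jacobians need be smoothable. Each such substack is an integral linear combination of classical compactified Jacobians, and we determine the combinations that occur. The sum of the coefficients is a deformation invariant. We show that it equals one for every connected compactified Jacobian of a curve whose proper subcurves all meet their complement in at least three points. We conclude by listing the compactified universal Jacobians over the stack of all reduced marked curves.
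\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\to S$ be a family of connected reduced curves, for instance the universal family over an open substack of the stack of reduced marked curves. Fix an integer $\chi$ and let $\TF\to S$ be the stack of rank-1 torsion-free sheaves of Euler characteristic $\chi$ on the fibres. Following \cite{FPV1}, a \emph{compactified Jacobian} is an open substack $U\subseteq\TF$ with a relative good moduli space that is proper over $S$. If all the sheaves in $U$ are simple, this means that the $\mathbb G_m$-rigidification of $U$ is proper over $S$, and $U$ is called \emph{fine}.

Building on work of Esteves \cite{Est}, Melo proved in \cite[Theorem B]{Mel} that a vector bundle on the universal curve, together with a section, yields a fine compactified Jacobian over any stack of reduced marked curves. Our aim is to turn this sufficient condition for properness into a necessary and sufficient one, in the same generality.

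The problem has been much studied since. Kass and Pagani \cite{KP} described the stability space over $\overline{\mathcal M}_{g,n}$. Fava, Pagani and Viviani \cite{FPV1} constructed a larger class, the V-compactified Jacobians, for all families of reduced curves. Extending \cite{PT2,Viv}, they proved that these are the smoothable compactified Jacobians of a nodal curve \cite{FPV2}, and the only compactified Jacobians over $\overline{\mathcal M}_{g,n}$ \cite{FPV3}. They asked in \cite{FPV1} in what sense their theory is complete for reduced curves. It does not account for everything, even in the nodal case: Pagani and Tommasi \cite{PT1} found connected fine compactified Jacobians of cycles of rational curves that are not smoothable.

Our classification includes these examples. Let $X$ be a curve with set of irreducible components $V$. A \emph{polarisation} is a point of
$$H:=\{\psi\in\R^V:\psi(X)=\chi\},$$
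where $\psi(Y)$ is the sum of the coordinates of $\psi$ over the components of the subcurve $Y$. Write $I_Y$ for the maximal torsion-free quotient of $I_{|Y}$. The polarisations for which a sheaf $I$ is semistable form the polytope
$$P_I:=\{\psi\in H:\psi(Y)\le\chi(I_Y)\text{ for all }Y\},$$
with relative interior $P_I^\circ$. A \emph{virtual polarisation} is a finite formal sum $\nu=\sum a_j\delta_{\psi_j}$ with $a_j\in\Z$ and $\psi_j\in H$. We regard it as a signed measure, so that $\nu(Z)=\sum_{\psi_j\in Z}a_j$, and we call $|\nu|:=\sum a_j$ its \emph{mass}. Two virtual polarisations are \emph{equivalent} if they agree on every $P_I$. We say that $\nu$ is \emph{admissible} if
\begin{equation}\label{E:adm}
\nu(P_I^\circ)\ge0\quad\text{and}\quad\nu(P_I)\le1\qquad\text{for all }I.
\end{equation}
Only finitely many of the polytopes $P_I$ meet the support of $\nu$, so this is a finite list of inequalities. On a family we require compatibility with specialisation (see Definition \ref{D:family}).

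\begin{theoremalpha}\label{T:A}
Let $X\to S$ be a family of connected reduced curves over a quasi-separated locally Noetherian algebraic stack. Then
$$\nu\longmapsto\J(\nu):=\{I\in\TF:\nu(P_I)=1\}$$
is a bijection between the equivalence classes of admissible virtual polarisations on $X\to S$ and the compactified Jacobians of $X\to S$. The fine ones correspond to those $\nu$ with $\nu(P_I)=0$ for all non-simple $I$.
\end{theoremalpha}

In other words, on each fibre the indicator function of a compactified Jacobian is an integral linear combination of those of the classical ones $\J(\delta_\psi)$. Semistability with respect to a vector bundle $E$, as in \cite{Est,Mel}, is the case $\nu=\delta_\psi$ with $\psi(Y)=\deg E_{|Y}/\operatorname{rk}E$, and quasistability is obtained by perturbing $\psi$. Negative coefficients cannot be avoided (see Example \ref{Ex:triangle}).

The mass measures the distance from the theory of \cite{FPV1}. It turns out that connected compactified Jacobians of higher mass can occur only on curves that are disconnected by at most two points.

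\begin{theoremalpha}\label{T:B}
\begin{enumerate}[(i)]
\item The mass of a compactified Jacobian is locally constant on $S$. It is positive on the non-empty fibres and zero on the empty ones. It is identically $1$ exactly for the V-compactified Jacobians.
\item Let $X$ be a curve such that $Y\cap Y^c$ contains at least three distinct points for every subcurve $\emptyset\ne Y\subsetneq X$. Then a compactified Jacobian of $X$ of mass $N$ is a disjoint union of $N$ V-compactified Jacobians.
\end{enumerate}
\end{theoremalpha}

Example \ref{Ex:triangle} shows that three cannot be replaced by two. We do not claim that the condition in (ii) is necessary for its conclusion.

Finally we consider the largest base allowed in \cite{Mel}: the stack $\MgA$, over an algebraically closed field, of \emph{all} connected reduced curves of genus $g$ with distinct smooth marked points indexed by a finite set $A$. Non-smoothable curves are included. Call a \emph{piece} a subset of $\R$ of the form $\{j\}$ or $(j-1,j)$, with $j\in\Z$.

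\begin{theoremalpha}\label{T:C}
The non-empty compactified Jacobians over $\MgA$ correspond bijectively to the assignments of a piece $\cc_{A'}$ to each $A'\subseteq A$ such that $\chi\in\sum_i\cc_{A_i}$ for every partition of $A$ into two or three possibly empty subsets $A_i$. In terms of the degree $d=\chi+g-1$:
\begin{enumerate}[(i)]
\item if $A=\emptyset$, there is exactly one for $d\in\{g-2,g-1,g\}$ and there is none otherwise;
\item if $|A|=1$, there are exactly three for every $d$.
\end{enumerate}
\end{theoremalpha}

Theorem \ref{T:A} is in the spirit of the moment measure conjecture of Bia\l ynicki-Birula and Sommese, proved for smooth projective varieties by Heinloth and Zhang \cite{HZ}. Our stacks are in general reducible and very singular, and we proceed differently. We use that limits of sheaves give tilings by polytopes, as in the work of Kapranov \cite{Kap} and of Amini and Esteves \cite{AE}. We also use the observation of Fink and Speyer \cite{FS} that the $K$-class of a torus orbit closure in a Grassmannian is a valuation of its polytope. We do not discuss projectivity, for which see \cite{FPV1,Viv2}.

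\subsection*{Outline of the paper}
Section \ref{S:def} fixes the notation and collects the results we quote. Section \ref{S:limits} describes limits of sheaves. Section \ref{S:single}, the main part of the paper, attaches a virtual polarisation to every compactified Jacobian of a curve. Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} are proved in Sections \ref{S:families}, \ref{S:mass} and \ref{S:universal}, respectively.

\section{Definitions and notations}\label{S:def}

\subsection{Curves and families}
A \emph{curve} is connected, reduced and projective over an algebraically closed field $k$. A \emph{sheaf} is a point of $\TF$, unless otherwise stated. The complementary subcurve of $Y$ is denoted by $Y^c$, and $Y$ is \emph{biconnected} if $Y$ and $Y^c$ are non-empty and connected. We write $\Pic^{\underline0}(X)$ for the generalised Jacobian and $\Gamma$ for the simple graph on $V$ in which two components are adjacent when they meet.

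Families are flat and, locally on the base, projective. A \emph{trait} is the spectrum of a complete discrete valuation ring $R$ with algebraically closed residue field and fraction field $K$. For a family over a trait we assume, after a finite extension of $K$, that the components of $X_K$ are geometrically irreducible. Each component of the special fibre $X_0$ lies in the closure of exactly one component of $X_K$. Adding up coordinates accordingly gives a map $r:H_0\to H_K$ between the spaces of polarisations.

\begin{defi}\label{D:family}
A virtual polarisation on $X\to S$, up to equivalence, is an equivalence class of virtual polarisations on every geometric fibre, compatible with isomorphisms and extensions of geometric points, such that $r_*\nu_0$ is equivalent to $\nu_{\overline K}$ for every trait over $S$. It is admissible if it is so on every geometric fibre.
\end{defi}

We shall see in Corollary \ref{C:equiv} that equivalence depends only on the graph $\Gamma$.

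\subsection{Compactified Jacobians}
A \emph{V-stability} on a curve $X$ assigns a piece $\cc_Y$ to each biconnected $Y$, in such a way that $\chi\in\sum_i\cc_{Y_i}$ whenever $X$ is the union of two or three biconnected subcurves $Y_i$ without common components. This restates the definition of \cite{FPV1}, where $\mathfrak s_Y=\sup\cc_Y$ and $Y$ is called degenerate if $\cc_Y$ is a point. On a family, the pieces must be preserved by specialisation of subcurves.

\begin{fact}[{\cite[Theorem A]{FPV1}}]\label{F:FPV}
If $\cc$ is a V-stability on a family, the sheaves with $\chi(I_Y)\ge\sup\cc_Y$ for all biconnected $Y$ form a compactified Jacobian $\J(\cc)$, called a V-compactified Jacobian.
\end{fact}

This covers $\J(\delta_\psi)$, for any polarisation $\psi$ compatible with specialisation, by taking for $\cc_Y$ the piece containing $\psi(Y)$. Indeed $\chi(I_Y)-\psi(Y)$ is additive over the connected components of $Y$. For connected $Y$ it is the sum of the same quantity over the complements of the connected components of $Y^c$, and these are biconnected.

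\begin{fact}[{\cite[Theorems 4.1 and 5.4]{AHH}}]\label{F:AHH}
Let $U$ be a stack of finite type with affine diagonal over a Noetherian scheme, whose stabilisers are tori. If $U$ is $\Theta$-reductive and S-complete and satisfies the existence part of the valuative criterion, then it has a proper good moduli space.
\end{fact}

We also use the basic properties of good moduli spaces \cite{Alp}. They commute with base change, the map to them is closed, and each of its fibres has a unique closed point. Push-forward along this map is exact and preserves coherence.

\subsection{Polytopes}
We write $[Z]$ for the indicator function of a set $Z$. A map defined on polyhedra is called \emph{linear} if it extends linearly to the span of their indicator functions.

\begin{fact}[see \cite{Bar,McM}]\label{F:val}
There is a linear form $\eu$ with value $1$ on every non-empty closed polyhedron. Its value on the relative interior of a polytope $P$ is $(-1)^{\dim P}$. For an affine map $p$, the map $p_*:[P]\mapsto[pP]$ is linear and is computed by applying $\eu$ to the fibres. The map taking a polytope to the face on which a given functional is minimal is linear. Minkowski sum defines a bilinear product $[P]*[Q]=[P+Q]$.
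\end{fact}

A \emph{generalised permutohedron} is a lattice polytope in $\R^n$ whose edges are parallel to vectors $e_i-e_j$. For a subspace $W\subseteq E_1\oplus\dots\oplus E_n$, let $P(W)\subset\R^n$ be the convex hull of the $\mathbb G_m^n$-weights occurring in the Pl\"ucker vector of $W$.

\begin{fact}\label{F:matroid}
\begin{enumerate}[(i)]
\item \textup{(\cite{Edm,GGMS})} $P(W)$ is the generalised permutohedron given by $\sum_iy_i=\dim W$ and $\sum_{i\in J}y_i\le\dim\operatorname{pr}_JW$ for all $J$. Each of these bounds is attained, and each lattice point of $P(W)$ occurs as a weight. The orbits in the closure of the orbit of $W$ correspond to the faces $F$ of $P(W)$, and contain subspaces $W_F$ with $P(W_F)=F$.
\item \textup{(\cite{Edm})} Generalised permutohedra are closed under Minkowski sums and under non-empty intersections with lattice boxes.
\item \textup{(\cite[\S\S4--5]{DF})} If $P\subseteq[0,1]^n$ is a generalised permutohedron, then $[P]$ is an integral combination of functions $[P(W)]$ with $W\subseteq k^n$, namely those of Schubert matroids.
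\end{enumerate}
\end{fact}

Let $E$ be the set of edges of $\Gamma$, arbitrarily oriented, and put $\rho_e=e_v-e_w$ for $e=vw$. Taking a lattice point as the origin of $H$, we get a surjective linear map
$$p:\R^E\to H,\qquad x\mapsto\textstyle\sum x_e\rho_e .$$
A \emph{zonotope} is the image under $p$ of a bounded lattice box. A \emph{cell} is a lattice translate of $\sum_{e\in\mathfrak f}(0,1)\rho_e$, where $\mathfrak f\subseteq E$ is a forest, possibly empty.

For a spanning tree of $\Gamma$, the functions $\psi(Y)$, where $Y$ is one side of a fundamental cut, are integral coordinates on $H$. The products of pieces in these coordinates are cells. They form a partition of $H$, which we call the \emph{grid} of the tree.

\begin{lem}\label{L:zono}
If $\square\subseteq\square'$ are bounded lattice boxes in $\R^E$, then $p\square$ and $p\square'\setminus p\square$ are finite disjoint unions of cells.
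\end{lem}

\begin{proof}
Start from a point and add one segment at a time. Let $Z$ be a zonotope partitioned into cells and let $\rho=\pm\rho_e$. The set of $y\in Z$ with $y+\epsilon\rho\notin Z$ for all $\epsilon>0$ is a union of faces not parallel to $\rho$, hence a union of cells $C$. Then $(Z+[0,\rho])\setminus Z$ is the disjoint union of the cells $C+(0,1)\rho$ and $C+\rho$.
\end{proof}

\section{Limits of sheaves}\label{S:limits}

\subsection{Finite charts}
Let $X$ be a curve with normalisation $n:\widetilde X\to X$. Choose a finite set $\Sigma\subset X$ that contains the singular points and meets every component. Put $B=n^{-1}(\Sigma)$ and $B_x=n^{-1}(x)$, and let $z_b$ be a local parameter at $b\in B$.

Given a line bundle $L$ on $\widetilde X$ and an effective divisor $D$ supported on $B$, let $Q$ be the projective scheme of $\O_X$-modules $I$ with
$$n_*L(-D)\subseteq I\subseteq n_*L,\qquad\chi(I)=\chi .$$
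Its points are subspaces $W\subseteq H^0(L_{|D})$. Every sheaf occurs in some $Q$, with $L=n^*I/\text{torsion}$ and $D$ the conductor. The units of $\prod_bk[[z_b]]$ act on $Q$, and this action tensors $I$ with elements of $\Pic^{\underline0}(X)$. The subgroup $T=\mathbb G_m^V=\operatorname{Aut}L$ preserves the isomorphism class of $I$.

\begin{lem}\label{L:finite}
The morphism $[Q/T]\to\TF$ is finite.
\end{lem}

\begin{proof}
It is injective on stabilisers, hence representable. A point of the fibre over $I$ is given by maps $\varphi_v:I\to n_*(L_{|\widetilde X_v})$, each up to a scalar. Such a map is determined by the divisor of zeros of $n^*I/\text{torsion}\to L$ on $\widetilde X_v$, which lies between $0$ and $D$. So the fibres are finite.

Now let $I$ be a family of sheaves over a discrete valuation ring, with such maps over the generic point. There is a unique way to rescale each $\varphi_v$ by a power of the uniformiser so that it extends and is non-zero on the special fibre. The resulting map $I\to n_*L$ is injective on the special fibre, so its cokernel is flat and it defines a point of $Q$ over the ring. This is the valuative criterion for properness.
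\end{proof}

We have $\chi(I_Y)=\chi(L(-D)_{|\widetilde Y})+\dim\operatorname{pr}_YW$. By Fact \ref{F:matroid}(i), $P_I$ is therefore a lattice translate of the $T$-weight polytope of $W$. In particular there are finitely many $P_I$ up to translation. By Lemma \ref{L:finite}, the closure of the point $I$ in $\TF$ consists of one sheaf $I_F$ for each face $F$ of $P_I$, and $P_{I_F}=F$. We call these sheaves the \emph{faces} of $I$. For a chain of subcurves $Y_i$, the graded sheaf of the filtration by the kernels of $I\to I_{Y_i}$ is the face given by the equations $\psi(Y_i)=\chi(I_{Y_i})$.

Let $U$ be a compactified Jacobian of $X$. Write $\one_U$ for its indicator function and $\cl_U$ for the indicator function of the set of its closed points. The closure of a point of $U$ contains exactly one closed point of $U$, so
\begin{equation}\label{E:faces}
\one_U(I)=\sum_F\cl_U(I_F).
\end{equation}
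Consequently, if $\one_U(J)=\nu(P_J)$ for all faces $J$ of $I$, then $\cl_U(I)=\nu(P_I^\circ)$.

\subsection{Tilings}
For a family over a trait and a sheaf $I$ on $X_K$, let $\Lim(I)$ be the set of sheaves on $X_0$ that lie in the closure of $I$. It is closed under taking faces.

\begin{lem}\label{L:limits}
For every compactified Jacobian $U$ over the trait,
$$\one_U(I)=\sum_{J\in\Lim(I)}\cl_{U_0}(J).$$
Moreover $r^{-1}(P_I)$ is the disjoint union of the sets $P_J^\circ$, for $J\in\Lim(I)$.
\end{lem}

\begin{proof}
If $I\notin U$, its closure does not meet $U$. If $I\in U$, its closure in $U$ maps onto the closure of a $K$-point of the good moduli space, which is a section by properness. So $\Lim(I)\cap U$ is a non-empty closed subset of a single fibre of the good moduli map, and it contains exactly one closed point.

Apply this to the classical compactified Jacobian given by $\psi\in H_0$ and $r(\psi)\in H_K$. The closed points of its special fibre are the $J$ with $\psi\in P_J^\circ$, and the second statement follows.
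\end{proof}

\begin{lem}\label{L:invariant}
Every compactified Jacobian $U$ of a curve is invariant under $\Pic^{\underline0}(X)$.
\end{lem}

\begin{proof}
Let $I\in U$ and $M_0\in\Pic^{\underline0}(X)$. As $U$ is open and $\Pic^{\underline0}(X)$ is irreducible, there is a line bundle $M$ over $k[[\varpi]]$, with special fibre $M_0$, such that $I\otimes M_K\in U$. The sheaves $I\otimes M_K$ and $I\otimes M_0$ have the same polytope. By Lemma \ref{L:limits}, the limits of the former are the faces of the latter, and one of them lies in $U$. Hence $I\otimes M_0\in U$, by openness.
\end{proof}

\subsection{Degeneration to the seminormalisation}
Call a sheaf \emph{seminormal} if it is a module over $\O_X+n_*\O(-B)$, the structure sheaf of the seminormalisation of $X$.

\begin{lem}\label{L:seminormal}
\begin{enumerate}[(i)]
\item Every $P_I^\circ$ is a finite disjoint union of sets $P_J^\circ$ with $J$ seminormal.
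\item Let $U$ be a compactified Jacobian and $\nu$ a virtual polarisation. If $\one_U(I)=\nu(P_I)$ for all seminormal $I$, then the same holds for all $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose divisors $D_0>\dots>D_l=B$ supported on $B$, decreasing by one point at a time, with $D_0$ at least the conductor. Put $\O_i=\O_X+n_*\O(-D_i)$. We prove both statements for $\O_i$-modules by descending induction on $i$. Note that faces of $\O_i$-modules are $\O_i$-modules.

After completion, $\O_{i+1}=\O_i+kf$, where $f=z_b^j$ for some $b$ and some $j\ge1$, and $f^2k[[z_b]]\subseteq\O_i$. Let $I$ be an $\O_i$-module, given by $W\in Q$. The Pl\"ucker vector of $(1+uf)W$ is the sum of its $T$-weight components $w_d(u)$, which are polynomials in $u$. For $c,u\in k$, the units $(1+cf)(1+uf)$ and $1+(u+c)f$ differ by a unipotent unit of $\O_i$, which fixes the Pl\"ucker vector of $W$. Thus $1+cf$ sends $w_d(u)$ to $w_d(u+c)$, and so it fixes the leading coefficient of each $w_d$.

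Let $I'$ be the sheaf given by $(1+uf)W$ over $K=k((1/u))$. By Lemma \ref{L:finite}, its limits come from the special fibre of the closure of its $T$-orbit. Their Pl\"ucker vectors are linear combinations of the leading coefficients above. So they are stable under $f$, that is, they are $\O_{i+1}$-modules. We have $P_{I'}=P_I$, and $\one_U(I')=\one_U(I)$ by Lemma \ref{L:invariant}. The partition in Lemma \ref{L:limits} now gives (i), and by induction
$$\one_U(I)=\sum_{J\in\Lim(I')}\cl_U(J)=\sum_{J\in\Lim(I')}\nu(P_J^\circ)=\nu(P_I).\qedhere$$
\end{proof}

\section{Compactified Jacobians of a single curve}\label{S:single}

In this section we prove the following statement.

\begin{thm}\label{T:single}
For every compactified Jacobian $U$ of a curve $X$, there is a virtual polarisation $\nu$ with $\one_U(I)=\nu(P_I)$ for all $I$.
\end{thm}

We first show that $\one_U$ is a linear function of a finer polytope, with one coordinate for each branch. We then descend this function to $H$, and finally we write it as a sum of point masses.

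\subsection{The polytope of branches}
Let $\pi:\R^B\to\R^V$ add up the coordinates on each component. A \emph{root} is a vector $e_b-e_{b'}$ with $b\neq b'$ in the same $B_x$. A \emph{$B$-polytope} is a product of generalised permutohedra in the spaces $\R^{B_x}$. Let $\A$ be the ring spanned by the indicator functions of $B$-polytopes, with the Minkowski product. We write $t^a=[\{a\}]$ for $a\in\Z^B$.

Choose a line bundle $L_0$ on $\widetilde X$ with Euler characteristic zero on each component. Given $m\in\Z^B$ and $W=\bigoplus_xW_x\subseteq\bigoplus_xk^{B_x}$, let $I(m,W)$ be the corresponding sheaf between $n_*L_0(m)$ and $n_*L_0(m+B)$, after trivialising the fibres at $B$. Here we allow any Euler characteristic, and extend $\one_U$ by zero. Up to $\Pic^{\underline0}(X)$, every seminormal sheaf has this form. We call the $B$-polytopes $m+P(W)$ \emph{realisable}. We have
$$P_{I(m,W)}=\pi\bigl(m+P(W)\bigr).$$
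By Fact \ref{F:matroid}, the realisable polytopes span $\A$. Those contained in a given face of a unit cube span the elements of $\A$ supported on that face.

Call a functional $\xi$ on $\R^B$ \emph{irrational} if its coefficients are linearly independent over $\mathbb Q$. The \emph{$\xi$-faces} of a $B$-polytope $P$ are the faces on which some functional $\xi+\pi^*\lambda$ is minimal. Their union $\partial_\xi P$ is the set of points that minimise $\xi$ in their fibre of $P\to\pi P$. For irrational $\xi$ it maps bijectively onto $\pi P$.

\begin{defi}
A linear form $\phi:\A\to\Z$, vanishing on the polytopes that do not lie over $H$, is \emph{balanced} if:
\begin{enumerate}[(B1)]
\item for each $f\in\A$, the number $\phi(t^a*f)$ depends only on $\pi(a)$, and it vanishes for all but finitely many values of $\pi(a)$;
\item $\phi[P]=\phi[\partial_\xi P]$ for all realisable $P$ and all irrational $\xi$.
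\end{enumerate}
\end{defi}

For example, $\nu\circ\pi_*$ is balanced for every virtual polarisation $\nu$.

\begin{prop}\label{P:phi}
For every compactified Jacobian $U$ there is a balanced form $\phi$ with $\phi[m+P(W)]=\one_U(I(m,W))$ for all $m$ and $W$.
\end{prop}

\begin{proof}
\emph{Linearity on a cube.} Fix $m$ and the dimensions of the $W_x$, and let $\mathbf G$ be the resulting product of Grassmannians. The preimage $U'\subseteq\mathbf G$ of $U$ is invariant under $G=\mathbb G_m^B$, by Lemma \ref{L:invariant}. By Lemma \ref{L:finite}, the morphism $[U'/T]\to U$ is finite. So $H^i(U',\mathcal F)^T$ is finite-dimensional for every $G$-equivariant coherent sheaf $\mathcal F$, and
$$\mathcal F\longmapsto\sum_i(-1)^i\dim H^i(U',\mathcal F)^G$$
is a linear form on $K_0^G(\mathbf G)$.

Let $Z_W$ be the normalisation of the closure of $G\cdot W$, which is the toric variety of $P(W)$. The preimage of $U'$ in $Z_W$ is an invariant open subset, non-empty if and only if $W\in U'$. The invariant part of the \v Cech complex of its invariant affine cover is the cochain complex of a simplex. So our form takes the value $\one_U(I(m,W))$ on $\O_{Z_W}$.

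As in \cite{FS}, the class of $\O_{Z_W}$ is linear in $[P(W)]$. Indeed, restriction to the fixed points is injective on $K_0^G(\mathbf G)$. Up to a factor independent of $W$, the restriction to the fixed point of weight $a$ is the generating series of the lattice points in the tangent cone of $P(W)$ at $a$, and it is zero if $a\notin P(W)$. The indicator function of this cone is $y\mapsto\lim_{\epsilon\to0^+}[P(W)](a+\epsilon y)$, which is linear in $[P(W)]$.

Different dimensions of the $W_x$ give disjoint polytopes. We thus get a linear form on the elements of $\A$ supported on $m+[0,1]^B$.

\emph{Gluing.} If the coordinate $b$ is identically $1$ on $P(W)$, then $W=ke_b\oplus W'$ with $W'\subseteq k^{B\setminus\{b\}}$, and $I(m,W)=I(m+e_b,W')$. So the forms attached to two cubes agree on their common face. We define $\phi(f)$ by adding up their values on the restrictions of $f$ to the open faces of the cubical decomposition of $\R^B$.

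\emph{Condition \textup{(B1)}.} Translating $m$ by $a$ tensors $I(m,W)$ with a line bundle of multidegree $\pi(a)$. The first half of (B1) follows from Lemma \ref{L:invariant}. The second holds because $h^1$ is bounded on the quasi-compact stack $U$, which bounds every $\chi(I_Y)$ from below.

\emph{Condition \textup{(B2)}.} Let $P=m+P(W)$. Being a $\xi$-face is a rational polyhedral condition on $\xi$, so some one-parameter subgroup $\xi'$ of $G$ defines the same faces of $P$ as $\xi$. Consider $\xi'(\varpi)W$ over $k((\varpi))$. For every $\xi$-face $F$, the sheaf $I(m,W_F)$ is one of its limits: it is obtained by extracting a root of $\varpi$ and acting with a one-parameter subgroup of $T$. The sets $\pi F^\circ$ already partition $\pi P$, so there are no other limits. By Lemmas \ref{L:limits} and \ref{L:invariant},
$$\phi[P]=\sum_F\cl_U(I(m,W_F)).$$
Since $\pi$ is injective on $F$, formula \eqref{E:faces} gives $\cl_U(I(m,W_F))=\phi[F^\circ]$.
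\end{proof}

\subsection{Descent to the space of polarisations}
Call a functional $\mu$ on $\R^B$ \emph{regular} if it vanishes on no root. It then defines a ring homomorphism $v_\mu:\A\to\Z[\Z^B]\subseteq\A$, which sends a polytope to its $\mu$-minimal vertex. This homomorphism depends only on the signs of $\mu$ on the roots.

\begin{lem}\label{L:star}
Let $\xi$ be irrational and let $f=\sum a_i[P_i]$, where the $P_i$ are $B$-polytopes. Suppose that $v_\mu(f)=0$ for all regular $\mu$ of the form $\xi+\pi^*\lambda$. Then $\sum a_i[\partial_\xi P_i]=0$. In particular $\partial_\xi$ is linear, and $\phi(f)=0$ for every balanced $\phi$.
\end{lem}

\begin{proof}
It suffices to evaluate at a rational point $y$. Consider the convex piecewise linear functions
$$g_i(\lambda)=(\xi+\pi^*\lambda)(y)-\min_{P_i}(\xi+\pi^*\lambda).$$
By linear programming duality, $\inf g_i$ is $\xi(y)$ minus the minimum of $\xi$ on $P_i\cap\pi^{-1}(\pi y)$, and it is $-\infty$ if this fibre is empty. The minimum is attained at a rational point, and $\xi$ is injective on rational points. Hence $\inf g_i=0$ if and only if $y\in\partial_\xi P_i$.

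Every $\xi+\pi^*\lambda$ is a limit of regular functionals of the same form. So the hypothesis gives $\sum a_i[\{g_i\le c\}]=0$ for every $c\in\R$. Applying $\eu$, we find that the $a_i$ with $\inf g_i\le c$ have sum zero, for every $c$. Therefore so do the $a_i$ with $\inf g_i=0$. For the last assertion, choose the $P_i$ realisable and use (B2).
\end{proof}

\begin{prop}\label{P:descent}
A balanced form can be written as $\phi=\bar\phi\circ\pi_*$, for a linear form $\bar\phi$ on $\pi_*\A$. If $\bar\phi$ vanishes on all zonotopes, then $\phi=0$.
\end{prop}

\begin{proof}
An \emph{orientation} $o$ is a choice of one root in each pair $\pm\rho$ with $\pi\rho\ne0$. Let $u_\rho\in\A$ be the indicator function of the half-open segment $[0,1)\rho$, and put $u_o=\prod_{\rho\in o}u_\rho$. Note that $v_\mu(u_o)=0$ unless $\mu$ is positive on $o$.

We claim that for each $f\in\A$ there is $f_o\in\Z[\Z^B]$ such that
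\begin{equation}\label{E:fo}
\phi(f*u_o)=\phi(f_o*u_o),\qquad\text{and}\qquad\pi_*f=0\ \Rightarrow\ \pi_*f_o=0 .
\end{equation}
By Gordan's alternative there are two cases.

In the first case, a non-trivial non-negative combination $\gamma$ of the roots in $o$ has $\pi\gamma=0$. Choose an irrational $\xi$ with $\xi(\gamma)\le0$. No $\xi+\pi^*\lambda$ is positive on $o$, so Lemma \ref{L:star} allows us to take $f_o=0$.

In the second case, some $\pi^*\lambda_o$ is positive on $o$. Fix any irrational $\xi$. The functionals $\xi+\pi^*\lambda$ that are positive on $o$ all have the same signs on the roots, and $\mu=\xi+N\pi^*\lambda_o$ is one of them for $N\gg0$. Put $f_o=v_\mu(f)$. Lemma \ref{L:star} applies to $(f-f_o)*u_o$. Moreover $\pi_*f_o$ is obtained from $\pi_*f$ by taking $\lambda_o$-minimal faces. This proves \eqref{E:fo}.

Let $q$ be the product of the elements $1-t^\rho$ over one fixed orientation. Since $1-t^\rho=u_\rho-t^\rho*u_{-\rho}$, the element $q$ is a signed sum of translates of the $u_o$. If $\pi_*f=0$, then \eqref{E:fo} and (B1) give $\phi(t^a*f*q)=0$ for all $a$. So the finitely supported function $\pi(a)\mapsto\phi(t^a*f)$ on $\Z^V$ is annihilated by the non-zero element $\pi_*q$ of the domain $\Z[\Z^V]$. It is therefore zero, and $\bar\phi$ exists.

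If $\bar\phi$ vanishes on zonotopes, then $\phi(f_o*u_o)=0$ for every $f$, and the same argument gives $\phi(f)=0$.
\end{proof}

\subsection{Point masses}

\begin{prop}\label{P:points}
Let $\bar\phi$ be an integer-valued linear form on the span of the zonotopes, vanishing on all but finitely many cells. Then $\bar\phi$ is given by a virtual polarisation.
\end{prop}

\begin{proof}
Call a cell \emph{charged} if $\bar\phi$ does not vanish on it, and let $\Omega$ be a compact set containing the charged cells. In this proof a \emph{box} in $\R^E$ is a product of closed intervals with end points in $\Z\cup\{\pm\infty\}$.

Given a box $\square$, choose a bounded sub-box whose image contains all the charged cells lying in $p\square$, and let $\beta(\square)$ be the value of $\bar\phi$ on this image. By Lemma \ref{L:zono}, the choice does not matter. The form $\beta$ has the following properties.
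\begin{itemize}
\item It is linear, as one sees by intersecting with one large cube.
\item It is invariant under translation by $\Z^E\cap\ker p$.
\item It takes the same value on two nested boxes with the same image.
\item It vanishes on boxes whose image does not meet $\Omega$.
\end{itemize}
For $\sigma\in\{0,\pm1\}^E$ and $a\in\Z^E$, put
$$O(\sigma,a)=\{x:\sigma_e(x_e-a_e)>0\text{ whenever }\sigma_e\ne0\},\qquad n_\sigma(a)=\beta(O(\sigma,a)).$$
The indicator functions of these sets span those of all boxes. It is therefore enough to make all the $n_\sigma$ vanish by subtracting virtual polarisations from $\bar\phi$. Note that $n_\sigma$ is a function on the group
$$\Lambda_\sigma=p(\Z^E)/\langle\rho_e:\sigma_e=0\rangle,$$
which is torsion-free because the $\rho_e$ come from a graph. Choose $\sigma$ with $n_\sigma\ne0$ and with support as small as possible.

\emph{Step 1: there is a functional $\lambda$ on $H$ such that $\lambda(\rho_e)$ has sign $\sigma_e$ for all $e$.}
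Suppose not. Let $E_0=\{e:\sigma_e=0\}$ and let $E_1\subseteq E_0$ be a maximal forest. By Gordan's alternative there is $\gamma\in\ker p$, vanishing on $E_0\setminus E_1$, such that the numbers $\sigma_e\gamma_e$ are non-negative and not all zero.

We modify $O(\sigma,a)$ without changing $\beta$. First impose $x_e=0$ for $e\in E_0\setminus E_1$. Next impose $|x_e|\le M$ for $e\notin E_0$ and $|x_e|\le N$ for $e\in E_1$, with $N\gg M\gg0$. The faces $x_e=\pm N$, for $e\in E_1$, have images disjoint from $\Omega$. So we may finally remove those along which $\gamma$ points inwards. The remaining set meets each line parallel to $\gamma$ in a half-open interval or not at all. Its indicator function is thus killed by $p_*$. Hence $n_\sigma=0$, a contradiction.

\emph{Step 2: $n_\sigma$ has finite support in $\Lambda_\sigma$.}
By the choice of $\sigma$, replacing some of the inequalities defining $O(\sigma,a)$ by their negations changes $\beta$ at most by a sign. Given a functional $\ell$ on $\Lambda_\sigma$, do this so that $\ell(px)\ge\ell(pa)$ on the resulting set. It follows that $n_\sigma(a)=0$ if $\ell(pa)>\max_\Omega\ell$. Now let $\pm\ell$ run through a basis.

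\emph{Step 3: removing $n_\sigma$.}
For a lattice point $y\in H$, let $\epsilon_y(Z)$ be $1$ if $y$ lies in the $\lambda$-maximal face of the zonotope $Z$, and $0$ otherwise. This is given by a virtual polarisation. Indeed, for $0<\eta'\ll\eta\ll1$,
$$\epsilon_y(Z)=[Z](y)-\eu(Z\cap C),\qquad C=\{\psi:\|\psi-y\|_\infty\le\eta,\ \lambda(\psi-y)\ge\eta'\}.$$
The hyperplanes $\psi(Y)=j$, with $j\in\Z$, cut $C$ into finitely many relatively open polytopes, each contained in $Z$ or disjoint from it. So $\eu(Z\cap C)$ is a signed sum of values of $[Z]$ at points independent of $Z$.

Let us compute the functions $n_{\sigma'}$ of $\epsilon_y$. Passing to the maximal face of a box is done one coordinate at a time, and a box on which $\lambda\circ p$ is unbounded above contributes zero. If $\sigma_e=1$, this operation sends $[\R]$ and $[(-\infty,a_e)]$ to $0$, and it sends $[(a_e,\infty)]$ to $-[\{a_e\}]$. The case $\sigma_e=-1$ is symmetric, and nothing changes if $\sigma_e=0$. Thus the function $n_{\sigma'}$ of $\epsilon_y$ vanishes unless $\sigma'$ agrees with $\sigma$ on the support of $\sigma$. For $\sigma'=\sigma$ it is, up to sign, the indicator function of the class of $y$ in $\Lambda_\sigma$.

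By Step 2 we can now make $n_\sigma$ vanish by subtracting a finite integral combination of the $\epsilon_y$. The only other $n_{\sigma'}$ affected have strictly larger support, so the process terminates.
\end{proof}

\begin{cor}\label{C:balanced}
Every balanced form equals $\nu\circ\pi_*$ for some virtual polarisation $\nu$.
\end{cor}

\begin{proof}
Write $\phi=\bar\phi\circ\pi_*$ by Proposition \ref{P:descent}. Each $\rho_e$ is the image of a root, so $\bar\phi$ is defined on zonotopes. By (B1) it vanishes on all but finitely many cells. Take $\nu$ as in Proposition \ref{P:points}, and apply the second part of Proposition \ref{P:descent} to $\phi-\nu\circ\pi_*$.
\end{proof}

Theorem \ref{T:single} follows from Proposition \ref{P:phi}, Corollary \ref{C:balanced} and Lemmas \ref{L:invariant} and \ref{L:seminormal}(ii).

\subsection{Equivalence of virtual polarisations}

\begin{lem}\label{L:cells}
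Every cell is a finite disjoint union of sets $P_I^\circ$.
\end{lem}

\begin{proof}
Lift the edges of the forest to roots. The closure of the cell then lifts to a sum of segments $\widetilde C\subset\R^B$ on which $\pi$ is injective. It suffices to show that the non-empty intersections of $\widetilde C$ with unit cubes are realisable.

Up to translation, $\widetilde C=P(W)$, where $W\subseteq\bigoplus_bE_b$ is a direct sum of lines, one in $E_b\oplus E_{b'}$ for each of our roots $e_b-e_{b'}$. Choose general bases of the $E_b$. By Fact \ref{F:matroid}(i), a Pl\"ucker coordinate of $W$ is then non-zero exactly when its weight lies in $P(W)$. Consider a cube $m+[0,1]^B$ meeting $P(W)$. After adding trivial summands to $W$ and to the $E_b$, we may assume that $0\le m_b<\dim E_b$. Take the vectors of $W$ whose first $m_b$ coordinates in each $E_b$ vanish, and project them to the next coordinate in each $E_b$. The resulting subspace $W'\subseteq k^B$ satisfies $m+P(W')=P(W)\cap(m+[0,1]^B)$.
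\end{proof}

\begin{cor}\label{C:equiv}
Two virtual polarisations are equivalent if and only if they agree on all cells. In that case they have the same mass.
\end{cor}

\begin{proof}
One implication is Lemma \ref{L:cells}. If $\nu$ vanishes on all cells, then $\nu\circ\pi_*=0$ by Lemma \ref{L:zono} and Proposition \ref{P:descent}. So $\nu$ vanishes on every $P_I$, by Lemma \ref{L:seminormal}(i). The mass is the sum of the values on the cells of a grid.
\end{proof}

\section{Compactified Jacobians of families}\label{S:families}

We now prove Theorem \ref{T:A}.

\subsection{From compactified Jacobians to virtual polarisations}
Let $U$ be a compactified Jacobian of $X\to S$. Theorem \ref{T:single} gives a virtual polarisation on each geometric fibre. It is unique up to equivalence, hence compatible with isomorphisms and field extensions. It is admissible because $\nu(P_I)=\one_U(I)$ and $\nu(P_I^\circ)=\cl_U(I)$. Consider a trait over $S$ and a sheaf $I$ on the geometric generic fibre, which we may assume defined over $K$. Lemma \ref{L:limits} gives
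$$\nu_{\overline K}(P_I)=\sum_{J\in\Lim(I)}\nu_0(P_J^\circ)=\nu_0(r^{-1}P_I).$$
So $\nu$ is a virtual polarisation on the family, and $U=\J(\nu)$.

\subsection{From virtual polarisations to compactified Jacobians}
Let $\nu$ be admissible and put $U=\J(\nu)$. Since $\nu(P_I)\in\{0,1\}$, the class of $\nu$ is determined by $U$. It remains to see that $U$ is a compactified Jacobian. Good moduli spaces descend, so we may take $S$ affine and Noetherian. As is done in \cite{FPV1} for V-stabilities, we check the hypotheses of Fact \ref{F:AHH}. The stack $\TF$ has affine diagonal, and its stabilisers are tori because $\operatorname{End}(I)$ is a subalgebra of $k^V$.

Over a trait, Lemma \ref{L:limits} gives $\nu_{\overline K}(P_I)=\sum_{J\in\Lim(I)}\nu_0(P_J^\circ)$, a sum of non-negative integers. We deduce:
\begin{enumerate}[($*$)]
\item If $I\notin U$, then no limit of $I$ is in $U$. If $I\in U$, then exactly one limit $J$ has $\nu_0(P_J^\circ)\ne0$, and the limits in $U$ are those having $J$ as a face.
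\end{enumerate}
Polytopes do not change under field extension, so we may use $(*)$ for any discrete valuation ring by passing to a trait above it.

\emph{Openness and finite type.} Let $S'\subseteq S$ be integral. After a dominant base change of finite type, the components of the fibres over $S'$ form families and the graph $\Gamma$ is constant. By Definition \ref{D:family} and Corollary \ref{C:equiv}, one expression $\sum a_j\delta_{\psi_j}$ then represents $\nu$ on all these fibres. So over $S'$ the set $U$ is a Boolean combination of the quasi-compact open substacks $\J(\delta_{\psi_j})$, contained in their union. By Chevalley's theorem and Noetherian induction, $U$ is constructible and quasi-compact. By $(*)$ it is stable under generisation, hence open. The existence part of the valuative criterion also follows from $(*)$.

\emph{$\Theta$-reductivity and S-completeness.} Both extension problems have a unique solution in the stack of all coherent sheaves (see \cite{AHH}). Its central sheaf is $\gr_FI_0$, for a sheaf $I\in U(R)$ and a filtration $F^\bullet$ of its special fibre which we recall below. We have to show that $\gr_FI_0\in U$.

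Let $J$ be the limit of $I_K$ given by $(*)$, and let $Y_j$ be the subcurve on which $I_0/F^j$ has rank one. We claim that
\begin{equation}\label{E:tight}
\chi(I_0/F^j)\le\psi(Y_j)\qquad\text{for all }j\text{ and all }\psi\in P_J .
\end{equation}

For $\Theta$-reductivity, $F^\bullet$ is the flat limit of a filtration of $I_K$ whose graded sheaf lies in $U$. The polytope $\Phi$ of this graded sheaf is a face of $P_{I_K}$. So $r^{-1}(\Phi)$ is a union of relative interiors of polytopes of limits, and $\nu_0(r^{-1}\Phi)=1$. Hence $P_J\subseteq r^{-1}(\Phi)$, and flatness gives equality in \eqref{E:tight}.

For S-completeness, we have a second sheaf $I'\in U(R)$ with $I'_K=I_K$. Let $\varpi$ be a uniformiser. Then $F^j$ is the image of $I\cap\varpi^jI'$ in $I_0$. The analogous filtration $F'$ of $I_0'$ satisfies $\gr_{F'}^{-j}\cong\gr_F^j$. Hence $I'_0/F'^{\,1-j}$ has rank one exactly on $Y_j^c$, and its Euler characteristic is $\chi-\chi(I_0/F^j)$. Since $P_J\subseteq P_{I_0'}$, this number is at least $\psi(Y_j^c)$, which is \eqref{E:tight}.

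Now $P_J\subseteq P_{I_0}$, so for $\psi\in P_J$ we get
$$\psi(Y_j)\le\chi\bigl((I_0)_{Y_j}\bigr)\le\chi(I_0/F^j)\le\psi(Y_j).$$
Thus $I_0/F^j=(I_0)_{Y_j}$, and $\gr_FI_0$ is a face of $I_0$ whose polytope contains $P_J$. It lies in $U$ by $(*)$. This completes the proof of Theorem \ref{T:A}.\qed

\begin{ex}\label{Ex:triangle}
Let $X$ be a cycle of three smooth rational curves. The lines $\psi_v\in\Z$ cut the plane $H$ into triangles. The two-dimensional $P_I$ are the hexagons around a vertex, for line bundles, and the rhombi made of two adjacent triangles, for sheaves that fail to be free at exactly one node. Let $\psi_0$ be the centre of a triangle and $\psi_1,\psi_2,\psi_3$ the centres of its neighbours, and put
$$\nu=\delta_{\psi_1}+\delta_{\psi_2}+\delta_{\psi_3}-\delta_{\psi_0}.$$
A rhombus containing $\psi_0$ contains exactly one of the other three points, and a hexagon containing $\psi_0$ contains exactly two. Any other rhombus or hexagon contains at most one. So $\nu$ is admissible, of mass $2$. Six hexagons and six rhombi have value $1$, and the moduli space is a cycle of six rational curves, as in \cite{PT1}. No equivalent expression has non-negative coefficients, since it would split $\J(\nu)$ into two disjoint open substacks.
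\end{ex}

\section{The mass}\label{S:mass}

\subsection{Mass one}

\begin{lem}\label{L:vine}
Let $X$ be a seminormal curve and $Y$ a biconnected subcurve. Then $X$ is the special fibre of a family whose generic fibre has two smooth components, specialising to $Y$ and $Y^c$ and meeting in $\#(Y\cap Y^c)$ nodes.
\end{lem}

\begin{proof}
A seminormal singularity is a hyperplane section of the cone over a rational normal curve, and local smoothings of reduced curves globalise. So $Y$ and $Y^c$ can be smoothed. After a finite base change there are sections of both smoothings through the points of $Y\cap Y^c$. Glue the two families along these sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}(i)]
The mass is well defined by Corollary \ref{C:equiv}. It is preserved by $r_*$, hence locally constant. By Lemma \ref{L:cells}, an admissible $\nu$ is non-negative on cells, and every cell belongs to a grid. So $|\nu|\ge0$, with equality exactly when $\nu$ is equivalent to zero.

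Suppose that $|\nu|=1$. In each grid, one cell has value $1$ and the others have value $0$. Every biconnected $Y$ is a side of a fundamental cut of some spanning tree. So there is a unique piece $\cc_Y$ with $\nu\{\psi(Y)\in\cc_Y\}=1$, and $\cc_{Y^c}=\chi-\cc_Y$. These pieces determine $\nu$ on all cells, hence up to equivalence. They are compatible with specialisation.

Let $Y_1,Y_2,Y_3$ be biconnected subcurves partitioning $X$, and put $y_i=\psi(Y_i)$. Any two of them are sides of fundamental cuts of one spanning tree. Consider the half-spaces
$$D_i=\{y_i\in\cc_{Y_i}+\R_{\le0}\}\quad(i=1,2),\qquad D=\{y_1+y_2\in\cc_{Y_1}+\cc_{Y_2}+\R_{\le0}\}.$$
Since $D_1\cap D_2\subseteq D\subseteq D_1\cup D_2$, we have
$$D=(D_1\cap D_2)\sqcup(D\setminus D_1)\sqcup(D\setminus D_2).$$
As $y_1+y_2=\chi-y_3$, each of these three sets is a union of cells of some grid. So $\nu(D)\ge\nu(D_1\cap D_2)=1$. Together with the same argument for $\R_{\ge0}$, this shows that $\chi-\cc_{Y_3}\subseteq\cc_{Y_1}+\cc_{Y_2}$. Thus $\cc$ is a V-stability.

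Conversely, let $\cc$ be any V-stability on a curve $X$, and write $\J(\cc)=\J(\nu')$. We show that $|\nu'|=1$ and that the pieces of $\nu'$ are the $\cc_Y$. Since the pieces determine the class, this will finish the proof. If $X$ is irreducible, then $H$ is a point and there is nothing to prove. Otherwise fix a biconnected $Y$. Push-forward from the seminormalisation preserves polytopes, so we may assume that $X$ is seminormal. The V-stability extends to the family of Lemma \ref{L:vine}. On the generic fibre it defines $\J(\delta_\psi)$, for any $\psi$ with $\psi(Y)\in\cc_Y$. By Theorem \ref{T:A}, $r_*\nu'$ is equivalent to $\delta_\psi$, which gives both assertions.
\end{proof}

\subsection{Higher mass}

\begin{proof}[Proof of Theorem \ref{T:B}(ii)]
Let $U=\J(\nu)$ and $\phi=\nu\circ\pi_*$. Let $\widehat\Gamma$ be the bipartite graph with vertices $V\sqcup\Sigma$ and edges $B$. Fix $m\in\Z^B$ lying over $H$, and let $\mathbb A$ be the affine space through $m$ spanned by the roots. The translations in $\Z^B\cap\ker\pi$ permute all such affine spaces transitively, and the stabiliser of $\mathbb A$ is $H_1(\widehat\Gamma,\Z)$.

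In this proof a \emph{box} is the intersection of $\mathbb A$ with a bounded lattice box of $\R^B$. A \emph{block} is a non-empty box with sides of length at most $1$. The blocks subdivide $\mathbb A$, and each is the polytope of a general point of a product of Grassmannians. Call a block $\Delta$ \emph{occupied} if $\phi[\Delta]=1$. Since $U$ is open, $\phi$ vanishes on all functions supported on an unoccupied block.

A \emph{sheet} of a box, or of $\mathbb A$, is a connected component of its set of occupied blocks, under the relation of being a face. For a sheet $s$ put
$$\phi_s(f)=\sum_{\Delta\in s}\phi\bigl(f\cdot[\Delta^\circ]\bigr),$$
where the product is pointwise. On functions supported on a block $\Delta$ of the box, $\phi_s$ equals $\phi$ if $\Delta\in s$ and is zero otherwise.

\emph{Step 1: if $s$ is a sheet of a box $\square$, then $\phi_s[\square]=1$, and distinct sheets of $\square$ remain distinct in every larger box.}

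We first show that $\phi_s[F]\le\phi_s[\square]$ for every face $F$ of $\square$. Perturbing a functional that is minimal exactly on $F$, we find an irrational $\xi$ with $\partial_\xi F\subseteq\partial_\xi\square$. Applying $\partial_\xi$ does not change $\phi_s$, by (B2) on each block and by linearity. The set $\partial_\xi\square$ is a union of blocks on which $\pi$ is injective, and $\phi_s$ is non-negative on their relative interiors by \eqref{E:adm}. The inequality follows.

We now use induction on the number of sides of length at least $2$. If there is none, $\square$ is a block and the first assertion is clear. Otherwise cut $\square$ across such a side into slabs $j\le y_b\le j+1$, separated by walls $y_b=j$. By induction and the inequality above, a sheet of a slab contains at most one sheet of each of its two boundary walls. Form the graph whose vertices are the sheets of the slabs and whose edges are the sheets of the inner walls. Its connected components are the sheets of $\square$, and each is a path along which $j$ increases. Inclusion--exclusion gives $\phi_s[\square]=1$. The same description shows that lengthening one side by one unit never joins two sheets.

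It follows that a box $\square$ has exactly $\nu(\pi\square)$ sheets. So $\mathbb A$ has $N=|\nu|$ sheets, and each of them has a block in any box whose image contains the support of $\nu$.

\emph{Step 2: every sheet of $\mathbb A$ is invariant under $H_1(\widehat\Gamma,\Z)$.}

Let $\gamma\in\{0,\pm1\}^B$ be a simple cycle. Fix $v_0\in V$, and let $K(\gamma)$ be the set of vertices that remain connected to $v_0$ when the edges of $\gamma$ are deleted. We use descending induction on $|K(\gamma)|$, in the manner of Tutte's theorem on peripheral cycles \cite{Tut}.

Suppose that $V\subseteq K(\gamma)$. Then the subspace of $\mathbb A$ on which $y_b=m_b$ for all edges $b$ of $\gamma$ maps onto $H$. So every sheet $s$ has a block $\Delta$ in this subspace. The blocks $\Delta$ and $\Delta+\gamma$ are faces of a common block, whence $s+\gamma=s$.

Otherwise, let $C$ be a connected component of the complement of $K(\gamma)$ that meets $V$, and let $Y$ be the subcurve given by $C\cap V$. All the edges leaving $C$ belong to $\gamma$ and end in $K(\gamma)$. Each point of $Y\cap Y^c$ is an end point of such an edge, so there are at least three of them. Therefore $\gamma$ meets $C$ in at least two arcs. A shortest path in $C$ between two different arcs splits $\gamma$ as a sum $\gamma_1+\gamma_2$ of simple cycles. Each $\gamma_i$ uses only edges of $\gamma$ and of $C$, and omits some edge leaving $C$. So $K(\gamma_i)\supsetneq K(\gamma)$, and the induction hypothesis applies.

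\emph{Step 3: conclusion.}
By Step 2, each $\phi_s$ extends from $\mathbb A$ to a form on $\A$ that is invariant under $\Z^B\cap\ker\pi$ and vanishes on polytopes not lying over $H$. On each block it is $\phi$ or zero, so it is balanced. By Corollary \ref{C:balanced} we have $\phi_s=\nu_s\circ\pi_*$, and $|\nu_s|=1$ by Step 1. For seminormal $I$, the number $\nu_s(P_I^\circ)$ is $\nu(P_I^\circ)$ or zero, and $\sum_s\nu_s(P_I^\circ)=\nu(P_I^\circ)$. By Lemma \ref{L:seminormal}(i), the $\nu_s$ are admissible and their sum is equivalent to $\nu$. Thus $U$ is the disjoint union of the $\J(\nu_s)$, and part (i) applies to each of them.
\end{proof}

\section{Compactified universal Jacobians over all reduced curves}\label{S:universal}

We need a way to move inside $\MgA$. The next lemma follows the method by which Bozlee \cite{Boz} proved that this stack is connected, while keeping track of the components.

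\begin{lem}\label{L:move}
Choose a branch $b_x$ at each singular point $x$ of a marked curve $X$. Then $X$ is joined to a seminormal curve by a chain of connected families with constant marked normalisation. In this curve, $x$ keeps its branches and acquires $\delta_x$ further branches on the component of $b_x$, where $\delta_x$ is the codimension of $\O_{X,x}$ in its seminormalisation.
\end{lem}

\begin{proof}
The completed local ring at $x$ is a subalgebra of codimension $\delta_x$ in $k\oplus\bigoplus_bz_bk[[z_b]]$. A family of such subalgebras gives a family of curves. Rescaling the $z_b$ with general weights, we degenerate it to a subalgebra spanned by monomials.

Put $z=z_{b_x}$, and let $z^i$ be the smallest positive power of $z$ in this subalgebra. Suppose that a monomial other than $z,\dots,z^{i-1}$ is missing, and let $z_b^j$ be such a monomial with $j$ maximal. Replacing $z^i$ by $\alpha z^i+\alpha'z_b^j$ gives a subalgebra for every $[\alpha:\alpha']\in\mathbb P^1$. For $\alpha=0$ it is monomial, with a larger value of $i$. After finitely many steps the missing monomials are $z,\dots,z^{\delta_x}$. The singularity is then obtained by collapsing the divisor $B_x+\delta_xb_x$ to a point. It remains to move this divisor to a reduced one.
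\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Seminormal curves are smoothable, so Lemma \ref{L:move} joins every curve to a smooth one. On a smooth curve the mass is at most $1$. By Theorem \ref{T:B}(i), the non-empty compactified Jacobians over $\MgA$ therefore correspond to the V-stabilities $\cc$ on the universal curve.

We claim that $\cc_Y$ depends only on the set of markings lying on $Y$. It is constant in families in which $Y$ moves along with the curve. By Lemmas \ref{L:move} and \ref{L:vine}, we may replace $X$ by a nodal curve with two smooth components $Y$ and $Y^c$, keeping the number of points of $Y\cap Y^c$. Let the nodes collide, by gluing $Y$ and $Y^c$ along isomorphic divisors that specialise to a multiple point. Applying the two lemmas again, we reach a curve with one node, whose components have genera $h$ and $g-h$.

Now take a smooth curve $Y$ of genus $h$ with a point $b$, and a point $b'\in\mathbb P^1$. Collapse the divisor $b+(g-h+1)b'$ to a point $x$. Apply the two lemmas once with $b_x=b'$ and once with $b_x=b$. This joins the one-nodal curves of type $(h,g-h)$ to those of type $(g,0)$, with the same distribution of markings. The curves of each type form an irreducible family, and the claim follows.

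Every partition of $A$ into two or three subsets is induced by a partition of some curve of genus $g$ into biconnected subcurves: take smooth components through a single seminormal point. So the axioms of a V-stability become the conditions of the theorem. Conversely, any assignment satisfying these conditions is clearly compatible with specialisation.

Put $\cc=\cc_\emptyset$. If $A=\emptyset$, the conditions say that $\chi$ lies in $\cc+\cc$ and in $\cc+\cc+\cc$. The solutions are $\cc=(-1,0)$, $\{0\}$ and $(0,1)$, with $\chi=-1$, $0$ and $1$, respectively. If $|A|=1$, they say that $\cc_A=\chi-\cc$ and $0\in\cc+\cc-\cc$. This leaves the same three pieces, for every $\chi$.
\end{proof}

When $|A|=1$, with section $\sigma$, the pieces $\{0\}$ and $(-1,0)$ give the semistable and the $\sigma$-quasistable sheaves of \cite{Mel} for the line bundle $\O(\chi\sigma)$. The piece $(0,1)$ gives the opposite condition, with strict inequalities on the subcurves not containing $\sigma$.

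\end{document}
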